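\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Neu}{\mathrm{Neu}}

\begin{document}

\title{Ground-State Energy of a Two-Dimensional Dipolar Fermi Gas:\\
The Nonlocal Term Is Exact at Every Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Thomas-Fermi-Dirac functional of Fang and Englert for a two-dimensional, spin-polarized dipolar Fermi gas has a local and a nonlocal interaction term. Starting from the many-body Hamiltonian, we prove that in traps with hard walls and potential steps the nonlocal term, with its original coefficient, is the leading correction to the exact local-density energy. This holds at every interaction strength and needs no assumption about the phase of the gas. For $N$ atoms at density $n$ in a box of area $\mathcal A$ and perimeter $\mathcal P$, with pair repulsion $g/r^3$, the ground-state energy is $\mathcal A\,e(n)-\frac12gn^2\mathcal P\ln N+O(\sqrt{N\ln N})$, where $e(n)$ is the energy density of the uniform gas. We then turn to the harmonic trap and show that the local-density energy is correct up to a relative error $O(N^{-1/3}\ln^{2/3}N)$.
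\end{abstract}

\maketitle

\section{Introduction}

Degenerate Fermi gases of strongly magnetic atoms are available in the laboratory \cite{Dy,Er}, and shaped light fields confine ultracold gases in flat potentials with sharp walls \cite{box}. Dipoles that move in a plane and point along its normal repel each other as $1/r^3$. This two-dimensional (2D) gas is a Fermi liquid at weak coupling \cite{LS} and, according to quantum Monte Carlo calculations, a crystal at strong coupling \cite{MG}.

Density functionals are the usual tool for the trapped gas. Fang and Englert \cite{FE} derived one in the Thomas-Fermi-Dirac (TFD) approximation and found that the interaction energy has a local and a nonlocal piece. Gradient corrections were added within Hartree-Fock theory \cite{ZZP,BZB}. Van Zyl, Kirkby, and Ferguson \cite{ZKF} replaced the local piece by a fit \cite{Abed} to the correlated equation of state and kept the nonlocal piece as it was. These works do not control the error against the many-body problem. In particular, they leave open whether the nonlocal piece survives strong correlations.

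Rigorous error bounds for the local-density approximation exist for electrons \cite{LLS}, for smooth short-range forces \cite{Mietzsch}, and for classical particles \cite{JLM}. They do not identify a next term. A logarithmic line tension is well known in continuum models of dipolar domains, where the two densities are prescribed \cite{McConnell,MS}. Spivak and Kivelson \cite{SK} argued that it forbids phase coexistence, and Biskup, Chayes, and Kivelson \cite{BCK} proved this for Ising systems in zero field.

We derive the nonlocal term from the Schr\"odinger problem, as the second term of an asymptotic expansion of the true ground-state energy. To our knowledge this has not been done before. The main difficulty is that the density is not prescribed. Atoms near a wall have fewer neighbors to repel them, so the gas can rearrange itself there on all length scales, and no expansion is available to say how. We show that this rearrangement gains less energy than the term we are after.

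The plan is the following. Section~\ref{sec:TFD} recalls the TFD functional. Section~\ref{sec:MB} sets up the many-body problem and states the main result. The necessary energy bounds are derived in Sec.~\ref{sec:bounds} and combined in Sec.~\ref{sec:steps}. Section~\ref{sec:harm} treats the harmonic trap. A summary and some open questions close the article, and the Appendix supplies a geometric integral.

\section{The TFD case}\label{sec:TFD}

We set $\hbar$ and the atomic mass to unity and measure distances in a fixed microscopic unit. For atoms with magnetic moment $\mu_{\rm m}$, the coupling is $g=\mu_0\mu_{\rm m}^2/(4\pi)$. In an external potential $U$, the functional of Ref.~\cite{FE} is
\begin{equation}\label{TFD}
E_{\rm TFD}[n]=\int dx\Bigl[\pi n^2+\frac{256}{45}\sqrt\pi\,g\,n^{5/2}+Un\Bigr]+E^{(2)}[n],
\end{equation}
with the nonlocal term
\begin{equation}\label{E2}
E^{(2)}[n]=-\pi g\int dx\;n\sqrt{-\nabla^2}\,n
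=-\frac g4\int dx\,dy\,\frac{[n(x)-n(y)]^2}{|x-y|^3}.
\end{equation}
The local interaction term is the first-order one, and it fails at strong coupling. Its coefficient is $10.08$, whereas a triangular crystal has $4.446$.

If $n$ jumps across a curve, the double integral diverges logarithmically at short distances. We write $E^{(2)}_*[n]$ for the integral restricted to $|x-y|>1$. Another microscopic cutoff would change it only by an amount proportional to the length of the curve.

\section{From TFD to the many-body problem}\label{sec:MB}

\subsection{Hamiltonian and equation of state}

The pair potential may be any function of the distance that obeys
\begin{equation}\label{v}
c\min\{1,r^{-3}\}\le v(r)\le Cr^{-3},\qquad v(r)=gr^{-3}+O(r^{-4})\quad(r\to\infty),
\end{equation}
with $c,g>0$. Point dipoles are included. So is a finite transverse oscillator length $l_z$, with the atoms in the lowest transverse mode. Indeed, averaging the dipole potential over a Gaussian separation $z$ of variance $l_z^2$ and integrating by parts gives $v(r)=g\,l_z^{-2}\av{z^2(r^2+z^2)^{-3/2}}$.

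A \emph{state} $\Gamma$ is a mixture of antisymmetric wave functions of finite energy, possibly with different particle numbers. They vanish on the boundary of the domain unless Neumann conditions are specified. We denote by $H[\Gamma]$ the expectation value of
\begin{equation}
-\frac12\sum_i\nabla_i^2+\sum_{i<j}v(|x_i-x_j|).
\end{equation}
The density is $\rho=\av{\hat\rho}$ with $\hat\rho=\sum_i\delta_{x_i}$, and $N_Q$ is the number of atoms in a set $Q$. For a bounded local chemical potential $\mu(x)$, we put
\begin{equation}
F[\Gamma]=H[\Gamma]-\int\mu\rho,\qquad G=\min_\Gamma F[\Gamma].
\end{equation}
In a bounded domain the interaction grows quadratically with the particle number. The minimum is therefore attained by an eigenfunction with a definite number of atoms.

We use the standard thermodynamic limit for nonnegative potentials that decay faster than $r^{-2}$ \cite{Fisher,Ruelle}. In a square of side $R\to\infty$, the $N$-atom ground-state energy divided by $R^2$ tends to $e(n)$ whenever $N/R^2\to n$. For constant $\mu$, the ratio $G/R^2$ tends to $-p(\mu)$, where
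\begin{equation}\label{p}
p(\mu)=\max_{n\ge0}\,[\mu n-e(n)].
\end{equation}
The function $e$ is finite and convex, with $e(0)=0$ and $e(n)\ge\pi n^2$. It is thus Lipschitz on bounded intervals, and $p(\mu)=0$ for $\mu\le0$. Nothing else about the uniform gas is assumed.

Below, densities and chemical potentials range over fixed bounded sets. The positive constants $C$ and $c$ change from line to line. They may depend on these sets, on $v$, and on the shapes involved, but not on the size of the system.

\subsection{Traps with steps}

Let $\Omega_1,\dots,\Omega_J$ be disjoint bounded open sets, and let $\Omega_0$ be the exterior of their union. We assume that their boundaries form a finite network $S$ of compact simple $C^2$ arcs. The arcs meet only at end points, at nonzero angles, and each arc separates two different sets. Let $\sigma_{ij}$ be the length of the boundary shared by $\Omega_i$ and $\Omega_j$, and let $\sigma_j$ be the perimeter of $\Omega_j$.

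The trap has the constant potential $U_j$ on $A_j=L\Omega_j$, and hard walls exclude the atoms from $A_0=L\Omega_0$. Let $E_N$ be its $N$-atom ground-state energy.

\begin{theorem}\label{main}
Fix $v$, the sets $\Omega_j$, the potentials $U_j$, and $K>0$. For $N\le KL^2$, let $n_1,\dots,n_J\ge0$ minimize $\sum_j|A_j|[e(n_j)+U_jn_j]$ subject to $\sum_j|A_j|n_j=N$, and put $n_0=0$. This minimizer is unique. As $L\to\infty$, uniformly in $N$,
\begin{equation}\label{mainEq}
E_N=\sum_{j=1}^J|A_j|\bigl[e(n_j)+U_jn_j\bigr]
-gL\ln L\sum_{0\le i<j\le J}\sigma_{ij}(n_i-n_j)^2+O\bigl(L\sqrt{\ln L}\bigr).
\end{equation}
\end{theorem}

To compare this with Eq.~(\ref{TFD}), define
\begin{equation}
D(f,f')=\int_{|x-y|>1}dx\,dy\;f(x)\,v(|x-y|)\,f'(y),
\end{equation}
where a set stands for its indicator function. The Appendix shows that
\begin{equation}\label{geo}
D(A_i,A_j)=2g\,\sigma_{ij}L\ln L+O(L)\qquad(i\ne j).
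\end{equation}
If $\bar n$ is the step function with the values $n_j$, Theorem~\ref{main} therefore reads
\begin{equation}\label{exactFnal}
E_N=\int dx\,\bigl[e(\bar n)+U\bar n\bigr]+E^{(2)}_*[\bar n]+O\bigl(L\sqrt{\ln L}\bigr).
\end{equation}
Correlations replace the first two terms of Eq.~(\ref{TFD}) by $e(n)$, but they leave the nonlocal term unchanged. The case $J=1$ is the box formula of the abstract.

\subsection{Cutting and gluing}

For a Lipschitz function $0\le\chi\le1$, the localized state $\Gamma_\chi$ has the reduced density matrices $\chi^{\otimes k}\gamma^{(k)}\chi^{\otimes k}$, where $\gamma^{(k)}$ are those of $\Gamma$ \cite{Lewin}. Its position distribution is obtained by keeping each atom independently with probability $\chi(x_i)^2$. If $\sum_a\chi_a^2=1$, the kinetic energies of the $\Gamma_{\chi_a}$ add up to that of $\Gamma$ plus $\frac12\int\rho\sum_a|\nabla\chi_a|^2$. This is the IMS localization formula.

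To \emph{cut} a state along a system of curves, let $d(x)$ be the distance to the curves and put
\begin{equation}\label{chi}
\chi=\sin\Bigl(\frac\pi2\min\{1,(d-1)_+\}\Bigr).
\end{equation}
If the curves divide the domain into parts $A_j$, let $\Gamma_j$ be the state localized with $\chi1_{A_j}$. The IMS formula and $v\ge0$ give
\begin{equation}\label{cut}
\sum_jF[\Gamma_j]+\sum_{i<j}\av{D(1_{A_i}\hat\rho,1_{A_j}\hat\rho)}\le F[\Gamma]+C\int_{d\le2}\rho.
\end{equation}

Conversely, states whose densities $\rho_j$ are supported more than a unit distance apart can be \emph{glued} by taking their antisymmetrized product. Its energy is $\sum_jF[\Gamma_j]+\sum_{i<j}D(\rho_i,\rho_j)$.

In particular, suppose that $\Gamma$ lives in a rectangle $\Lambda$ and that its density vanishes within unit distance of the boundary. Filling a large square with copies of $\Gamma$ shows that, for constant $\mu$,
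\begin{equation}\label{tile}
-p(\mu)|\Lambda|\le F[\Gamma]+\frac12\sum_{k\ne0}D(\rho,\rho_k),
\end{equation}
where the $\rho_k$ are the periodic translates of $\rho$.

\section{Various energy bounds}\label{sec:bounds}

\subsection{Local particle numbers}

We call the squares of a unit grid \emph{cells}. The first bound is of the superstability type familiar from Ref.~\cite{Ruelle}.

\begin{lemma}\label{local}
Let $F[\Gamma]\le G+X$ in a bounded domain, or in a rectangle with Neumann conditions. Any family $\mathcal B$ of cells obeys
\begin{equation}
\sum_{B\in\mathcal B}\av{N_B^2}\le C\bigl(\#\mathcal B+X\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta(x)=\frac\pi2\exp[-\dist(x,\bigcup\mathcal B)]$ and $w=\sin^2\theta$, so that $|\nabla\theta|^2\le Cw$. Localizing with $\cos\theta$ raises the one-body part of $F$ by at most $C\int\rho w$. It lowers the interaction of a pair by
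\[
v\,[1-(1-w(x_i))(1-w(x_j))]\ge\tfrac12v\,[w(x_i)+w(x_j)].
\]
The localized state has energy at least $G$, and $v\ge c$ within a cell. With $k_i$ the number of atoms in the cell of atom $i$, we obtain
\[
\Bigl\langle\sum_iw(x_i)\,[c(k_i-1)-C]\Bigr\rangle\le X.
\]
The square bracket exceeds $ck_i/2$ unless $k_i$ is below a fixed number. Hence
\[
\Bigl\langle\sum_iw(x_i)k_i\Bigr\rangle\le CX+C\sum_{\text{all }B}\sup_Bw\le C(X+\#\mathcal B).
\]
The claim follows because $w=1$ on the cells of $\mathcal B$.
\end{proof}

\subsection{A trial state with the correct wall energy}

\begin{lemma}\label{trial}
Let $A$ be a bounded region of the kind considered in Sec.~\ref{sec:MB}, dilated by $L$, with perimeter $P$. Let $\chi$ be the cutoff (\ref{chi}) for its boundary, extended by zero outside $A$. For every density $n$ there is a state with $\rho=n\chi^2$ and
\begin{equation}\label{trialEq}
H[\Gamma]\le e(n)|A|-gn^2P\ln L+CL.
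\end{equation}
\end{lemma}

\begin{proof}
We may assume $n>0$. Take a very large integer $\mathcal N$, and put $R'=\sqrt{\mathcal N/n}$ and $R=R'-C_0L$. Let $\Psi$ be the $\mathcal N$-atom ground state in a square of side $R$, centered at a point of $A$. For large enough $\mathcal N$ we have $H[\Psi]/R'^2\le e(n)+1/L$.

Translate $\Psi$ by a vector that is uniformly distributed in a square of side $R'$, rotate it by a uniform angle, and localize the resulting mixture with $\chi$. If $C_0$ is large enough, the density is exactly $n\chi^2$. The kinetic energy is at most $|A|/R'^2$ times that of $\Psi$, plus $\frac n2\int|\nabla\chi|^2\le CL$. The cross term vanishes because $\int\chi\nabla\chi=0$.

The pair density is $\chi(x)^2\chi(y)^2\rho_2(x-y)$, where $\rho_2(z)$ is the angular average of $R'^{-2}\langle\sum_{i\ne j}\delta(z-x_i+x_j)\rangle_\Psi$. Let $\kappa(r)$ be the angular average of $|A\setminus(A+z)|$ at $|z|=r$. Then
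\begin{equation}\label{trial1}
H[\Gamma]\le e(n)|A|-\frac12\int\rho_2\,v\,\kappa+CL,\qquad\int\rho_2\,v\le C.
\end{equation}
By Eq.~(\ref{overlap}), $\kappa(r)\ge(Pr/\pi)(1-r/2L_1)_+$ with $L_1=cL$ and $c$ small.

We do not know $\rho_2$, so we bound $v\kappa$ from below by a positive-definite function. Let $k_t(r)$ be the overlap area of two disks of radius $t$ whose centers are a distance $r$ apart. Following Fefferman and de la Llave \cite{FdL}, we use
\[
\frac1{r^2}=\frac2\pi\int_0^\infty\frac{dt}{t^5}\,k_t(r),
\]
which follows from $k_t'(r)=-\sqrt{4t^2-r^2}$ for $r<2t$. Define
\[
k(r)=\frac2\pi\int_1^{L_1}\frac{dt}{t^5}\Bigl(1-\frac t{L_1}\Bigr)k_t(r).
\]
Only $t\ge r/2$ contributes, so $k(r)\le r^{-2}(1-r/2L_1)_+$. Also $k\le1$. Considering $r\le1$ and $r>1$ separately in Eq.~(\ref{v}) gives
\begin{equation}\label{trial2}
v\kappa\ge\frac{gP}\pi\,k-CPv.
\end{equation}

The sum $\sum_{i,j}k_t(|x_i-x_j|)$ is the squared number of atoms in a disk of radius $t$, integrated over the center of the disk. The relevant centers lie in a square of side $R+2t\le R'$. The Cauchy-Schwarz inequality, with the terms $i=j$ subtracted, yields
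\[
\int\rho_2\,k_t\ge(\pi t^2n)^2-\pi t^2n.
\]
Hence $\int\rho_2\,k\ge2\pi n^2(\ln L_1-1)-n$. Together with Eqs.~(\ref{trial1}) and (\ref{trial2}), this proves the claim.
\end{proof}

\subsection{Stiffness of the equation of state}

Changing the density from a maximizer $n$ in Eq.~(\ref{p}) to another value $m$ costs the energy per area
\begin{equation}
\Delta_\mu(m)=e(m)-\mu m+p(\mu)\ge0.
\end{equation}
We need a lower bound on this cost. The mechanism is that of Refs.~\cite{SK,BCK}: if two densities were too nearly degenerate, a pattern made of both would lie below the ground state.

\begin{lemma}\label{stiff}
For all $\tau\ge2$,
\begin{equation}\label{stiffEq}
(m-n)^2\le C\,\frac{1+\tau\Delta_\mu(m)}{\ln\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Form a checkerboard of squares of side $\tau$ from the states of Lemma~\ref{trial} with densities $n$ and $m$. By Eq.~(\ref{geo}), two squares with a common edge have $D=2g\tau\ln\tau+O(\tau)$. A square and its entire complement have $D=8g\tau\ln\tau+O(\tau)$, so all other squares together contribute $O(\tau)$. Per square, Eq.~(\ref{tile}) gives
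\[
0\le\tfrac12\tau^2\Delta_\mu(m)-2g(n^2+m^2)\tau\ln\tau+4g\,nm\,\tau\ln\tau+C\tau.
\]
This is the claim for large $\tau$. Bounded $\tau$ is covered by enlarging $C$.
\end{proof}

Letting $\tau\to\infty$ shows that the maximizer $n(\mu)$ is unique. It is therefore continuous and nondecreasing, and $p'(\mu)=n(\mu)$.

\subsection{Rectangles with Neumann conditions}

Let $E^{\Neu}(Q,N)$ be the $N$-atom ground-state energy in a rectangle $Q$ with Neumann conditions. For disjoint rectangles, dropping the interaction between them gives the usual bracketing inequality $H[\Gamma]\ge\sum_Q\av{E^{\Neu}(Q,N_Q)}$.

\begin{lemma}\label{neu}
(a) If both sides of $Q$ are at most $\ell$, with $\ell\ge1$, then for all $N$,
\begin{equation}\label{neuA}
E^{\Neu}(Q,N)-\mu N\ge-p(\mu)|Q|-C\ell\ln2\ell.
\end{equation}
(b) There is a constant $C_1$ such that, for squares $Q$ of side $\ell\ge1$, the quantity
\[
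Y_Q(N)=E^{\Neu}(Q,N)-\mu N+p(\mu)\ell^2+C_1\ell\ln2\ell
\]
is nonnegative and obeys, for all $N$ and all $\tau\ge2$,
\begin{equation}\label{neuB}
\ell^2\Bigl(\frac N{\ell^2}-n(\mu)\Bigr)^2\le C\,\frac{\ell^2+\tau Y_Q(N)}{\ln\tau}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Take the Neumann minimizer of $F$. By Lemma~\ref{local}, its mean number in each cell is bounded. Cutting it along the boundary of $Q$ therefore costs at most $C\ell$. A cell at distance $d$ from the boundary contributes at most $C/(1+d)$ to the last term of Eq.~(\ref{tile}), and these contributions sum to $C\ell\ln2\ell$.

(b) Put $m=N/\ell^2$. If $m$ exceeds a large constant $m_0$, the repulsion within cells gives $Y_Q\ge c\ell^2m^2$, which suffices. For $m\le m_0$, apply (a) with a chemical potential that is a subgradient of $e$ at $m$. This gives $Y_Q\ge\ell^2\Delta_\mu(m)$, and Lemma~\ref{stiff} applies.
\end{proof}

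\section{Energy of the ground state in a trap with steps}\label{sec:steps}

Adding a constant to the potential, we may assume $U_j\ge0$. We first fix the chemical potential $\mu$ and write $\mu_j=\mu-U_j$, $n_j=n(\mu_j)$, and $n_0=0$. Our aim is to show that $G$ is close to
\begin{equation}\label{G0}
G_0=-\sum_{j=1}^Jp(\mu_j)|A_j|-gL\ln L\sum_{0\le i<j\le J}\sigma_{ij}(n_i-n_j)^2.
\end{equation}

\subsection{Upper bound}

Glue the states of Lemma~\ref{trial} for the regions $A_j$. The states themselves contribute $-gL\ln L\sum_j\sigma_jn_j^2$ to the logarithmic term. By Eq.~(\ref{geo}), their mutual interaction is at most $2gL\ln L\sum_{i<j}\sigma_{ij}n_in_j+CL$. Since $\sigma_j=\sum_{i\ne j}\sigma_{ij}$, we get
\begin{equation}\label{upper}
G\le G_0+CL.
\end{equation}

\subsection{Interaction across a wall}

We call a state of the trap \emph{low} if $F[\Gamma]\le G+L$. The next lemma says that, in a low state, the interaction across a wall can be computed from the step function $\bar n$. Block averages were used for a related purpose in Ref.~\cite{BCK}. Here the blocks grow with the distance from the wall, and their particle numbers are controlled on all scales at once.

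\begin{lemma}\label{cross}
Let $S'$ be the network $LS$, possibly with one vertical line added. Let $A$ and $A'$ be disjoint unions of components of the complement of $S'$. If $\Gamma$ and $\Gamma'$ are low states with densities $\rho$ and $\rho'$, then, up to errors $O(L\sqrt{\ln L})$ that are uniform in the position of the line,
\begin{align}
\av{D(1_A\hat\rho,1_{A'}\hat\rho)}_\Gamma&\simeq D(1_A\bar n,1_{A'}\bar n),\label{c1}\\
D(1_A\rho,1_{A'}\rho')&\simeq D(1_A\bar n,1_{A'}\bar n),\label{c2}\\
D(1_A\rho,A')&\simeq D(1_A\bar n,A').\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Each left side is the expectation of $D(1_A\hat\rho,1_{A'}\hat\rho')$, where $\hat\rho'$ is $\hat\rho$ itself, an independent sample from $\Gamma'$, or the constant $1$. We treat the three cases together. Primes refer to $\hat\rho'$, with $\bar n'=\bar n$ in the first two cases and $\bar n'=1$ in the third.

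Enclose the trap in a square whose side is a power of two, at most $CL$, and whose boundary is at least $L$ away from the trap. The exterior of this square contributes $O(L)$ and is dropped.

\emph{A Whitney partition.} Put $\eta=1/\ln L$ and $d(x)=\dist(x,S')$. Starting from the enclosing square, divide a square $Q$ into four as long as its side $\ell_Q$ exceeds both $1$ and $\eta\dist(Q,S')$. The final squares obey
\begin{equation}\label{whit}
c\,\eta\,[1+d(x)]\le\ell_Q\le1+\eta\,d(x)\qquad(x\in Q).
\end{equation}
For $t=1,2,4,\ldots$, up to $CL$, let the layer $\mathcal L_t$ be the union of the squares with $t\le1+\dist(Q,S')<2t$. Its area is at most $CLt$. It follows that
\begin{equation}\label{perim}
\sum_Q\ell_Q\ln2\ell_Q\le C\,\frac{\ln L}\eta\int\frac{dx}{1+d}\le CL\ln^3L.
\end{equation}
The squares within distance $4$ of $S'$ are cells, and we call them \emph{near}. There are at most $CL$ of them, and at most $Cr$ in any disk of radius $r\ge1$.

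\emph{Density in the layers.} Let $f=N_Q/|Q|$ on each square $Q$, and let $\delta=f-\bar n$. Lemma~\ref{local} and the Cauchy-Schwarz inequality give
\begin{equation}\label{lay1}
\Bigl\langle\int_{\mathcal L_t}(f^2+\delta^2)\Bigr\rangle\le CLt.
\end{equation}

Now apply Neumann bracketing to the partition. Each near cell contributes at least $-C$ to $F$. Every other square lies either outside the trap, where $\delta=0$, or in one region $A_j$, where we define $Y_Q$ with $\mu_j$. Summing over the squares of the last kind and using Eq.~(\ref{perim}), we find
\[
F[\Gamma]\ge\sum_Q\av{Y_Q(N_Q)}-\sum_jp(\mu_j)|A_j|-CL\ln^3L.
\]
Since $\Gamma$ is low, Eq.~(\ref{upper}) implies $\sum_Q\av{Y_Q}\le CL\ln^3L$. We use Eq.~(\ref{neuB}) with $\tau=\sqrt t$ in the layer $\mathcal L_t$ and obtain
\begin{equation}\label{lay2}
\Bigl\langle\int_{\mathcal L_t}\delta^2\Bigr\rangle\le C\,\frac{Lt+\sqrt t\,L\ln^3L}{\ln t}\le\frac{CLt}{\ln t}\qquad(t\ge\ln^6L).
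\end{equation}
Only $O(\ln\ln L)$ layers have $t<\ln^6L$, and for those we use Eq.~(\ref{lay1}). Therefore
\begin{equation}\label{lay3}
\Bigl\langle\int\frac{|\delta|+\delta^2}{1+d}\Bigr\rangle
\le CL\Bigl[\ln\ln L+\sum_{1\le k\le C\ln L}k^{-1/2}\Bigr]\le CL\sqrt{\ln L}.
\end{equation}
The bounds (\ref{lay1}) and (\ref{lay3}) hold for $f'$ and $\delta'$ as well.

\emph{Pairs with a member in a near cell.} Between cells $B$ and $B'$, the kernel of $D$ is at most $C[1+\dist(B,B')]^{-3}$. Its sum over all $B'$ is bounded, and its sum over the near cells $B$ is at most $C[1+\dist(B',S')]^{-2}$. Use $2N_BN'_{B'}\le N_B^2+N_{B'}'^{\,2}$ and apply Lemma~\ref{local} layer by layer. These pairs contribute at most $CL+C\sum_tt^{-2}Lt=O(L)$. The same bound holds for the right sides of Eqs.~(\ref{c1})--(\ref{c3}).

\emph{The remaining pairs.} Each of the two squares now lies in one component. A segment from $x\in A$ to $y\in A'$ meets $S'$, so $r=|x-y|\ge d(x)+d(y)>8$. By Eqs.~(\ref{v}) and (\ref{whit}), $v$ varies over the pair of squares by at most $Cr^{-3}(\eta+1/r)$. Replacing $\hat\rho$ and $\hat\rho'$ by $f$ and $f'$ thus causes an error of at most
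\[
C\Bigl\langle\int\Bigl[\frac\eta{1+d}+\frac1{(1+d)^2}\Bigr](f^2+f'^2)\Bigr\rangle
\le CL\sum_t\Bigl(\eta+\frac1t\Bigr)\le CL.
\]
Finally,
\[
|f(x)f'(y)-\bar n(x)\bar n'(y)|\le C\bigl[|\delta(x)|+\delta(x)^2+|\delta'(y)|+\delta'(y)^2\bigr].
\]
The integral of $v$ over one variable is at most $C/(1+d)$, with $d$ evaluated at the other variable. Equation~(\ref{lay3}) completes the proof.
\end{proof}

\subsection{Lower bound}

Let $\Gamma$ minimize $F$, and cut it along $LS$ into states $\Gamma_j$. By Eqs.~(\ref{cut}), (\ref{c1}), and (\ref{geo}), and Lemma~\ref{local},
\begin{equation}\label{low1}
G\ge\sum_jF[\Gamma_j]+2gL\ln L\sum_{1\le i<j}\sigma_{ij}n_in_j-CL\sqrt{\ln L}.
\end{equation}

To bound $F[\Gamma_j]$, we complete $\Gamma_j$ to a trial state for the uniform gas at chemical potential $\mu_j$. Take a square $\Lambda$ of side $CL$ whose boundary is at least $L$ away from the trap, and let $P_\Lambda$ be its perimeter. Fill $\Lambda\setminus A_j$ with the state of Lemma~\ref{trial} at density $n_j$, glue it to $\Gamma_j$, and apply Eq.~(\ref{tile}). Besides $F[\Gamma_j]$, there are four contributions per period:
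\begin{enumerate}
\item The filling has $F\le-p(\mu_j)|\Lambda\setminus A_j|-gn_j^2(P_\Lambda+\sigma_jL)\ln L+CL$.
\item The fillings of different periods interact with at most $\frac12n_j^2D(\Lambda,\Lambda^c)=gn_j^2P_\Lambda\ln L+O(L)$.
\item The state $\Gamma_j$ interacts with all the fillings with at most $n_jD(1_{A_j}\rho,A_j^c)$. By Eq.~(\ref{c3}), this equals $2gn_j^2\sigma_jL\ln L+O(L\sqrt{\ln L})$.
\item The copies of $\Gamma_j$ contain $O(L^2)$ atoms each and are at least $L$ apart. They interact with $O(L)$.
\end{enumerate}
The terms with $P_\Lambda$ cancel, and we are left with
\[
F[\Gamma_j]\ge-p(\mu_j)|A_j|-gn_j^2\sigma_jL\ln L-CL\sqrt{\ln L}.
\]
Combining this with Eqs.~(\ref{low1}) and (\ref{upper}) gives
\begin{equation}\label{GC}
G_0-CL\sqrt{\ln L}\le G\le G_0+CL.
\end{equation}

\subsection{Fixed number of atoms}

Since $n(\mu)$ is continuous, unbounded, and zero for $\mu\le0$, there is a bounded $\mu$ with $\sum_j|A_j|n(\mu_j)=N$. The densities $n(\mu_j)$ form the unique minimizer in Theorem~\ref{main}. Equation~(\ref{GC}) and $E_N\ge G+\mu N$ give the lower bound in Eq.~(\ref{mainEq}).

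For the upper bound, note that $E_N$ is nondecreasing in $N$. Indeed, all terms of the Hamiltonian are nonnegative, so tracing out an atom lowers the energy. Let $\widehat E_N$ be the lower convex envelope of $E_N$, which is nondecreasing too.

Use the trial state of Eq.~(\ref{upper}) with the densities $(1+C/L)n_j$. Its mean particle number is at least $N$. Hence $\widehat E_N$ is at most the two explicit terms of Eq.~(\ref{mainEq}) plus $CL$. The following lemma therefore completes the proof of Theorem~\ref{main}.

\begin{lemma}
$E_N\le\widehat E_N+CL\sqrt{\ln L}$.
\end{lemma}

\begin{proof}
In this proof, $\mu$ is a slope of the envelope at $N$, and $F$, $G$, and $\bar n$ refer to this $\mu$. We have $0\le\mu\le\widehat E_{N+\lceil L^2\rceil}/L^2\le C$ and $\widehat E_N=G+\mu N$. There are two minimizers $\Psi_1$ and $\Psi_2$ of $F$ with particle numbers $N_1\le N\le N_2\le CL^2$. We shall join the left part of one to the right part of the other.

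Put $N'=N+C_2L$, with a constant $C_2$ to be fixed below. If $N'\ge N_2$, then $E_N\le E_{N_2}=G+\mu N_2\le\widehat E_N+CL$ and we are done. So assume $N'<N_2$.

\emph{Choosing the cut.} Let $u(\xi)$ be $1$ for $\xi\le0$, $0$ for $\xi\ge1$, and linear in between. With $\xi_i$ the horizontal coordinate of atom $i$, the sum $Z(s)=\sum_iu(\xi_i-s)$ counts the atoms to the left of $s$. Sample $\Psi_1$ and $\Psi_2$ independently, and call the counts $Z_1$ and $Z_2$.

As $s$ crosses the trap, $Z_1(s)+N_2-Z_2(s)$ goes from $N_2$ to $N_1$, with Lipschitz constant at most $CL^2$. On a fixed grid of $O(L^3)$ values of $s$, it thus comes within $1$ of $N'$ for every sample. The count $Z_1$ ranges over $O(L^2)$ unit intervals. By the pigeonhole principle, there are numbers $s$, $m_1$, and $m_2$ such that
\begin{equation}\label{prob}
m_1+N_2-m_2=N',\qquad\operatorname{Prob}\bigl(|Z_a(s)-m_a|\le2\bigr)\ge cL^{-5}\quad(a=1,2).
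\end{equation}

\emph{Fixing the counts.} Put $\Theta_a=\exp(-|Z_a(s)-m_a|/b)$, and let $\Phi_a$ be $\Theta_a\Psi_a$, normalized. Because $\Psi_a$ is an eigenfunction, the IMS formula gives
\[
F[\Phi_a]-G=\frac{\int|\nabla\Theta_a|^2|\Psi_a|^2}{2\int\Theta_a^2|\Psi_a|^2}\le\frac{N_a}{2b^2}.
\]
With $b=C\sqrt L$, the states $\Phi_a$ are low. By Eq.~(\ref{prob}), the event $|Z_a(s)-m_a|>L$ has probability at most $CL^5e^{-2L/b}$ in $\Phi_a$. Hence $\av{|Z_a(s)-m_a|}\le2L$ for large $L$.

\emph{Exchanging the parts.} Cut both $\Phi_a$ along the vertical line at $s$. Let $\Gamma$ be the left part of $\Phi_1$ glued to the right part of $\Phi_2$, and let $\Gamma'$ consist of the other two parts. By Eqs.~(\ref{c1}) and (\ref{c2}), the two interactions removed in cutting are at least as large as the two added in gluing, up to $O(L\sqrt{\ln L})$. Equation~(\ref{cut}) then gives
\[
F[\Gamma]+F[\Gamma']\le2G+CL\sqrt{\ln L}.
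\]
Since $F[\Gamma']\ge G$, we conclude that $F[\Gamma]\le G+CL\sqrt{\ln L}$.

By Lemma~\ref{local}, the mean number of atoms within distance $2$ of the cut is at most $CL$. The particle number $\mathcal N$ of $\Gamma$ therefore obeys $\av{|\mathcal N-N'|}\le C_3L$, with $C_3$ independent of $C_2$. Choose $C_2=2C_3$. Then $N\le\mathcal N\le N+2C_2L$ with probability at least $\frac12$.

Every particle-number sector of $\Gamma$ has $F\ge G$. So some $k$ in this range has $E_k-\mu k\le G+CL\sqrt{\ln L}$. The claim follows from $E_N\le E_k$.
\end{proof}

\section{Density and energy in a harmonic trap}\label{sec:harm}

We now take point dipoles in an isotropic trap of frequency $\omega$ and oscillator length $l_0$. As in Ref.~\cite{FE}, we keep $\lambda=\epsilon N^{1/4}$ fixed, where $\epsilon=\mu_0\mu_{\rm m}^2/(4\pi l_0^3\hbar\omega)$. In the length unit $l_0N^{-1/4}$ and the energy unit $\hbar\omega N^{1/2}$, the problem is that of Sec.~\ref{sec:MB} with
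\[
v(r)=\frac\lambda{r^3},\qquad U(x)=\frac{|x|^2}{2L^2},\qquad L=\sqrt N.
\]

\begin{theorem}\label{harm}
For every $\lambda>0$, define $\mu_*$ by $2\pi p(\mu_*)=1$. In physical units, the ground-state energy obeys
\begin{equation}\label{harmEq}
\frac{E_N}{\hbar\omega N^{3/2}}=\mu_*-2\pi\int_0^{\mu_*}p(\mu)\,d\mu+O\bigl(N^{-1/3}\ln^{2/3}N\bigr).
\end{equation}
\end{theorem}

By Legendre duality, the explicit terms are the minimum of $N^{-1}\int[e(n)+Un]$ at $\int n=N$. With the local terms of Eq.~(\ref{TFD}) in place of $e$, they reduce to the energy found in Ref.~\cite{FE}.

\begin{proof}
We work in the scaled units and put
\[
I(\mu)=\int dx\,p(\mu-U)=2\pi L^2\int_0^\mu p.
\]
The function $\mu N-I(\mu)$ is largest at $\mu_*$. Fix $\mu_{\max}>\mu_*$ with $I(\mu_{\max})\ge2\mu_{\max}N$, and let $0\le\mu\le\mu_{\max}$.

Cover the disk $U\le\mu_{\max}$ by $O(L^2/\ell^2)$ grid squares $Q$ of side $\ell$, with centers $x_Q$, and write $\mu_Q=\mu-U(x_Q)$. Both $U$ and its tangent plane at $x_Q$ vary over $Q$ by at most $h=C\ell/L$. Put $p_h(\mu)=\frac12[p(\mu+h)+p(\mu-h)]$.

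The function $\mu-U$ lies below its tangent plane, and its mean over $Q$ is $\mu_Q-\ell^2/(12L^2)$. Since $p$ is convex and nondecreasing,
\[
\ell^2\sum_Qp(\mu_Q)-C\ell^2\le I(\mu)\le\ell^2\sum_Qp_h(\mu_Q).
\]
Since $p'=n$ is nondecreasing, the two sums differ by at most
\[
\frac h2\int dx\,\bigl[n(\mu-U+2h)-n(\mu-U-2h)\bigr]=\pi L^2h\,\bigl[p(\mu+2h)-p(\mu-2h)\bigr]\le C\ell^2.
\]
Both sums therefore equal $I(\mu)+O(\ell^2)$. No bound on the compressibility is needed for this.

\emph{Lower bound.} Take $\mu=\mu_*$ and use Neumann bracketing. The region outside the squares contributes a nonnegative amount. In $Q$, replace $\mu-U$ by its tangent plane $\mu_Q+a\cdot(x-x_Q)$, which lowers $F$.

This plane is the average, over a uniformly distributed point $s\in Q$, of the step function
\[
\mu_Q+\frac\ell2\sum_{k=1}^2a_k\operatorname{sgn}\bigl(x^{(k)}-s^{(k)}\bigr).
\]
The step function is constant on four rectangles, each of mean area $\ell^2/4$. Its four values lie symmetrically about $\mu_Q$, at most $h$ away. By Eq.~(\ref{neuA}), $Q$ contributes at least $-\ell^2p_h(\mu_Q)-C\ell\ln\ell$. Thus
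\[
E_N\ge\mu_*N-I(\mu_*)-C\mathcal R,\qquad\mathcal R=\ell^2+L^2\,\frac{\ln\ell}\ell.
\]

\emph{Upper bound.} Shrink each square by a unit margin, and take a minimizer of $F$ there at the constant chemical potential $\mu_Q$. It has a definite particle number $N_Q\le C\ell^2$, and Lemma~\ref{trial} shows that $F\le-p(\mu_Q)\ell^2+C\ell$. Mix it equally with its reflection about $x_Q$. Its potential energy is then at most $N_Q[U(x_Q)+C\ell^2/L^2]$. By Lemma~\ref{local}, gluing costs at most $C\ell\ln\ell$ per square.

The total number $\mathcal N=\sum_QN_Q$ vanishes at $\mu=0$. It exceeds $N$ at $\mu=\mu_{\max}$, because $\mu_{\max}N_Q\ge p(\mu_Q)\ell^2-C\ell$. As $\mu$ increases, we switch between degenerate minimizers one square at a time. At some point $N\le\mathcal N\le N+C\ell^2$, and there
\[
E_N\le E_{\mathcal N}\le\mu N-I(\mu)+C\mathcal R\le\mu_*N-I(\mu_*)+C\mathcal R.
\]
The choice $\ell=L^{2/3}\ln^{1/3}L$ proves the theorem.
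\end{proof}

The density profile follows as well. At $\mu=\mu_*$, replacing $\mu-U$ by $\mu_Q$ in each square changes $F$ by at most $hN$. Bracketing then gives $\sum_Q\av{Y_Q}\le CL^{7/4}$ in the ground state. Equation~(\ref{neuB}) with $\tau=L^{1/4}$ yields
\begin{equation}
\frac1N\sum_Q\ell^2\Bigl\langle\Bigl(\frac{N_Q}{\ell^2}-n(\mu_Q)\Bigr)^2\Bigr\rangle\le\frac C{\ln N}.
\end{equation}
The coarse-grained density thus converges in mean square to the continuous profile $n(\mu_*-U)$.

\section{Summary and Outlook}

\begin{table}[h]
\caption{\label{tab}The TFD terms of Ref.~\cite{FE} and the corresponding terms of the exact ground-state energy in a trap with steps.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & TFD approximation & Exact, for every $g>0$\\
\hline
Energy per area & $\pi n^2+\frac{256}{45}\sqrt\pi\,g\,n^{5/2}$ & $e(n)$\\
Energy per length of a step & $-g(n_i-n_j)^2\ln L$ & $-g(n_i-n_j)^2\ln L$\\
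Remainder & not controlled & $O(L\sqrt{\ln L})$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the two descriptions. The area term depends on all the correlations in the gas. The logarithmic term depends only on the densities, the lengths of the walls and steps, and the tail of the pair potential. For these traps, Eq.~(\ref{exactFnal}) justifies the combination of a correlated local energy with the unmodified nonlocal term that was assumed in Ref.~\cite{ZKF}.

The results have limits. They are asymptotic in the size of the system at fixed $g$, and the remainder in Theorem~\ref{main} is smaller than the logarithmic term only by a factor $\sqrt{\ln L}$. They say nothing about the use of the functional for densities that vary on the scale of the interatomic distance. In the harmonic trap, $E^{(2)}$ is of relative order $N^{-1/2}$, below the error in Theorem~\ref{harm}, so we have not shown that it is the next term there.

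It remains open whether the remainder in Eq.~(\ref{mainEq}) is $O(L)$, which would be the order of an ordinary surface energy. Tilted dipoles and nonzero temperatures are the natural next cases.

\appendix*
\section{Calculating the interaction between two regions}

Let $A$ and $A'$ be disjoint regions bounded by arcs of the dilated network $LS$. Suppose that $A$ is bounded and that their common boundary has length $P$. We claim that, for $|z|=r\le cL$,
\begin{equation}\label{overlap}
\text{angular average of }\;|A\cap(A'+z)|=\frac{Pr}\pi+O(r^2).
\end{equation}

The area on the left is the measure of the points $x$ for which the segment from $x-z$ to $x$ starts in $A'$ and ends in $A$. Compare it with the number of crossings of the segment from $A'$ into $A$, integrated over $x$. This second quantity is the integral of $(z\cdot\nu)_+$ along the common boundary, where $\nu$ is the unit normal pointing into $A$. Its angular average is $Pr/\pi$.

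The two quantities differ only through segments that meet $LS$ more than once. A crossing at arc length $s$, at an angle $\alpha$ to the tangent, carries the weight $r|\sin\alpha|\,ds\,d\alpha$. The arcs have curvature at most $C/L$ and meet at nonzero angles. A second crossing therefore requires either that the first is within $Cr$ of an end point of an arc, or that $|\sin\alpha|\le Cr/L$. The two cases have total weights $O(r^2)$ and $O(r^3/L)$, which proves Eq.~(\ref{overlap}).

Separations larger than $cL$ contribute at most $C|A|/L=O(L)$ to $D(A,A')$. With Eq.~(\ref{v}), we obtain
\[
D(A,A')=\int_1^{cL}2\pi r\,dr\,\Bigl[\frac g{r^3}+O(r^{-4})\Bigr]\Bigl[\frac{Pr}\pi+O(r^2)\Bigr]+O(L)=2gP\ln L+O(L),
\]
which is Eq.~(\ref{geo}).

\end{document}
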